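# A short proof of Kazama–Suzuki duality for Grassmannian coset nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu proved that the conformal nets of the Kazama–Suzuki cosets $G(m,n,k)$ and $G(k,n,m)$ are isomorphic. We give a short proof that does not use the level–rank branching rules. An elementary energy inequality and Haag duality identify both cosets with one net whose definition is symmetric in $m,n,k$.

## 1. The theorem

Let $m,n,k\ge1$ and $r=m+n$. Put
$$G=SU(r)_k\times Spin(2mn)_1,\qquad H=SU(m)\times SU(n)\times U(1),$$
where subscripts denote levels. The group $H$ maps to $SU(r)$ by $(g,g',u)\mapsto\operatorname{diag}(u^ng,u^{-m}g')$. It maps to $Spin(2mn)$ by lifting its action on the tangent space of the Grassmannian. The induced levels of $H$ are $n+k$, $m+k$ and $mn(m+n)(m+n+k)$.

For an interval $I\subset S^1$, let $I'$ be the interior of its complement and $L_IG$ the group of smooth loops supported in $I$. Let $\pi_G$ be the vacuum representation of $LG$. The coset net (or precosheaf) $\mathcal A(G(m,n,k))$ consists of the algebras
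$$\pi_G(L_IG)''\cap\pi_G(L_IH)', \tag{1}$$
restricted to the closed subspace that they generate from the vacuum. An isomorphism of nets is a vacuum-preserving unitary that identifies the algebras of every interval.

**Theorem** (Xu [X, Theorem 3.7]). *For all $m,n,k\ge 1$,*
$$\mathcal A(G(m,n,k))\cong\mathcal A(G(k,n,m)),$$
*and likewise for every other permutation of $m,n,k$.*

### Previous work

Kazama and Suzuki [KS] proposed the symmetry. Naculich and Schnitzer [NS] matched primary fields and modular data under certain conditions. Ali [A] gave a path-integral argument on the sphere, and Eberhardt and Procházka [EP] made the symmetry manifest by formal coset manipulations. Creutzig, Kovalchuk, Linshaw, Song and Suh [CKLSS, §10] treat level–rank duality for the vertex superalgebras with one parameter equal to $1$, using known conformal embeddings.

Xu's is the only proof I know of the theorem for nets. He places both cosets in the Fock space of $mn+nk+km$ complex fermions and shows that each contains the other. His main input is the level–rank decomposition of Fock space [PS, Propositions 10.6.2 and 10.6.4], which goes back to Frenkel [F]. This is a substantial theorem: the simplified proof by Ostrik and Sun [OS] uses modular tensor categories. Xu also uses local equivalence of loop group representations, strong additivity, Takesaki's theorem, and the structure of local fermion algebras with their Klein twist. Two further lemmas compare the different $U(1)$ factors.

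### What is new

The new contribution is the proof. It keeps Xu's Fock space but cites none of the inputs just listed. There are two simplifications.

1. The level–rank decomposition is replaced by a single inequality, (6) below. It shows that an unwanted vector would have energy $\Delta>0$ with $(r+k)\Delta\le(r+k-1)\Delta$.
2. Each coset is identified directly with the symmetric coset
$$\frac{Spin\big(2(mn+nk+km)\big)_1}{U(m)\times U(n)\times U(k)}.$$
The comparison of $U(1)$ factors then reduces to the fact that scalar matrices act trivially by conjugation.

The statements of our two lemmas are known. Lemma 1 is a consequence of level–rank duality, and its first step is the classical conformal embedding identity [F, GNO]. Lemma 2 is a consequence of strong additivity [W, TL], and its proof uses the familiar idea that points are negligible for the Sobolev $H^{1/2}$ norm. Both lemmas are proved here in full. Xu's classification of representations [X, §4] is a separate result, which we neither use nor reprove.

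## 2. Standard background

Let $V$ be an even-dimensional Euclidean space, with its form extended bilinearly to $V_{\mathbb C}$. The algebraic Fock space $F(V)$ is generated from the vacuum $\Omega$ by operators $\psi_u(s)$, with $u\in V_{\mathbb C}$ and $s\in\mathbb Z+\frac12$, satisfying
$$\{\psi_u(s),\psi_v(t)\}=(u,v)\delta_{s+t,0},\qquad \psi_u(s)^*=\psi_{\bar u}(-s),\qquad \psi_u(s)\Omega=0\quad(s>0).$$
The operator $\psi_u(-s)$ raises the energy $L_0$ by $s$. The energy eigenspaces are finite-dimensional, and $\ker L_0=\mathbb C\Omega$.

Each $X\in\mathfrak{so}(V)$ has a current $X(z)=\sum_{\ell\in\mathbb Z} X(\ell)z^{-\ell-1}$, which is a normally ordered quadratic expression in the fermions. Its modes kill $\Omega$ for $\ell\ge0$ and satisfy
$$
\begin{gathered}
{[X(\ell),\psi_u(s)]}=\psi_{Xu}(\ell+s),\qquad X(\ell)^*=-X(-\ell),\\
[X(\ell),Y(\ell')]=[X,Y](\ell+\ell')+\tfrac{\ell}{2}\operatorname{tr}(XY)\,\delta_{\ell+\ell',0}.
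\end{gathered}\tag{2}
$$
We extend $X\mapsto X(\ell)$ complex-linearly. We use three general facts.

**(A) States determine fields** [K]. The space $F(V)$ is a vertex superalgebra. The field of $X(-1)Y(-1)\Omega$ is $:\!X(z)Y(z)\!:$. For dual bases $\{u\}$ and $\{u^\vee\}$, the field of
$$\omega=\tfrac12\sum_u\psi_u(-\tfrac32)\psi_{u^\vee}(-\tfrac12)\Omega$$
has $L_0$ as its $z^{-2}$ coefficient.

**(B) The fermionic construction of vacuum representations** [PS, Chapter 12; W, §§7–9; TL]. The completion of $F(V)$ carries a projective unitary representation $\pi$ of $LSpin(V)$, compatible with $F(V\oplus V')=F(V)\otimes F(V')$. Its even part is the level-one vacuum representation.

For a smooth real function $\varphi=\sum\varphi_\ell z^\ell$, the operator $\sum\varphi_\ell X(\ell)$ is essentially skew-adjoint on $F(V)$ and generates $\pi(\exp t\varphi X)$, up to phases. If $V=(\mathbb C^r)^{\oplus k}$, the closed subspace generated from $\Omega$ by the $\mathfrak{su}(r)$ currents is the level-$k$ vacuum representation of $LSU(r)$.

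**(C) Basic properties of conformal nets** [GF; GL, Proposition 1.1]. The local algebras $\mathcal N(I)$ of these vacuum representations, and of their tensor products, form conformal nets. In every conformal net, $\Omega$ is separating for $\mathcal N(I)$, and Haag duality $\mathcal N(I')'=\mathcal N(I)$ holds. In particular $\mathcal N(I)$ and $\mathcal N(I')$ commute (locality).

## 3. The energy inequality

Let $\mathfrak q$ be the space of Hermitian matrices on $\mathbb C^r\oplus\mathbb C^k$ with zero diagonal blocks, with form $\operatorname{tr}(uv)$. The algebra $\mathfrak u(r)\oplus\mathfrak u(k)$ acts on it by commutators.

Use indices $i,j\in\{1,\dots,r\}$ and $a,b\in\{r+1,\dots,r+k\}$. The matrix units give fermions $\psi_{ia},\psi_{ai}$ and currents
$$E_{ij}(z)=\sum_a:\!\psi_{ia}(z)\psi_{aj}(z)\!:,\qquad E_{ab}(z)=\sum_i:\!\psi_{ai}(z)\psi_{ib}(z)\!:.$$
By (2), the $\mathfrak{sl}_r$ currents have level $k$ and commute with every $E_{ab}(\ell)$. Also $E_{ij}(\ell)^*=E_{ji}(-\ell)$ and
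$$\sum_iE_{ii}(\ell)=-\sum_aE_{aa}(\ell). \tag{3}$$

**Lemma 1.** *The space*
$$W=\{v\in F(\mathfrak q):E_{ab}(\ell)v=0\text{ for all }a,b\text{ and all }\ell\ge0\}$$
*equals the space $W_0$ generated from $\Omega$ by the $\mathfrak{sl}_r$ currents.*

*Proof.* **Step 1: a formula for the energy.** Abbreviate $\psi=\psi(-\frac12)$ and $\psi'=\psi(-\frac32)$. We have $E_{ji}(-1)\Omega=\sum_b\psi_{jb}\psi_{bi}\Omega$. Applying $E_{ij}(-1)$ and commuting it to the right gives
$$E_{ij}(-1)E_{ji}(-1)\Omega=\sum_b(\psi'_{ib}\psi_{bi}+\psi'_{bj}\psi_{jb})\Omega+\sum_{a,b}\psi_{jb}\psi_{bi}\psi_{ia}\psi_{aj}\Omega.$$
Sum over $i,j$, and then do the same with the two kinds of index exchanged:
$$
\begin{aligned}
\sum_{i,j}E_{ij}(-1)E_{ji}(-1)\Omega&=2r\,\omega+\sum_{i,j,a,b}\psi_{jb}\psi_{bi}\psi_{ia}\psi_{aj}\Omega,\\
\sum_{a,b}E_{ab}(-1)E_{ba}(-1)\Omega&=2k\,\omega+\sum_{i,j,a,b}\psi_{bi}\psi_{ia}\psi_{aj}\psi_{jb}\Omega.
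\end{aligned}
$$
The quartic terms are negatives of each other, because one fermion has moved past three. Add the two equations and, using (A), take the $z^{-2}$ coefficients of the fields. For any vector $v$ killed by all positive modes of the $E_{ij}$ and $E_{ab}$, we obtain
$$2(r+k)L_0v=\sum_{i,j}E_{ij}(0)E_{ji}(0)v+\sum_{a,b}E_{ab}(0)E_{ba}(0)v. \tag{4}$$

**Step 2: the inequality.** The spaces $W_0\subset W$ are graded by energy and invariant under the $\mathfrak{sl}_r$ currents. By unitarity, so is $W\cap W_0^\perp$. Suppose this last space is nonzero. Its lowest energy $\Delta$ is positive, since $\Omega\in W_0$. Choose in it a unit $\mathfrak{sl}_r$ highest weight vector $v$ of energy $\Delta$.

By minimality of $\Delta$ and by (3), all positive modes of the $E_{ij}$ kill $v$. Moreover $E_{ii}(0)v=\lambda_iv$, where
$$\lambda_1\ge\dots\ge\lambda_r,\qquad\sum_i\lambda_i=0.$$
We claim that
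$$|\lambda_i|\le k\quad\text{for all }i,\qquad\qquad\sum_i|\lambda_i|\le2\Delta. \tag{5}$$
The first bound follows from $\lambda_1\ge0\ge\lambda_r$ and
$$0\le\|E_{1r}(-1)v\|^2=k-\lambda_1+\lambda_r.$$
The second holds because each fermion creation operator changes one coordinate of the weight by $\pm1$ and adds at least $\frac12$ to the energy.

The last sum in (4) vanishes, since $v\in W$. Since $E_{ij}(0)v=0$ for $i<j$, the first sum acts on $v$ by the scalar $\sum_i\lambda_i^2+\sum_{i<j}(\lambda_i-\lambda_j)$. Hence (5) gives
$$2(r+k)\Delta=\sum_i\lambda_i(\lambda_i+r+1-2i)\le(k+r-1)\sum_i|\lambda_i|\le2(k+r-1)\Delta. \tag{6}$$
This contradicts $\Delta>0$. ∎

## 4. The symmetric net

Let $\mathfrak p$ be the space of Hermitian matrices on $\mathbb C^m\oplus\mathbb C^n\oplus\mathbb C^k$ whose three diagonal blocks vanish. The algebra
$$\mathfrak k=\mathfrak u(m)\oplus\mathfrak u(n)\oplus\mathfrak u(k)$$
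acts on $\mathfrak p$ by commutators. Let $\mathcal H$ be the completion of the even part $F(\mathfrak p)^{\rm ev}$. On $\mathcal H$, put $\mathcal B(I)=\pi(L_ISpin(\mathfrak p))''$.

For a bounded operator $x$ on $\mathcal H$, an element $X\in\mathfrak{so}(\mathfrak p)$ and energy eigenvectors $\xi,\eta$, set
$$d_\ell=\langle xX(\ell)\xi,\eta\rangle+\langle x\xi,X(-\ell)\eta\rangle. \tag{7}$$
Inner products are linear in the first variable, so $d_\ell$ is a matrix element of $[x,X(\ell)]$. The essential skew-adjointness in (B) gives, for smooth real $\varphi$,
$$x\text{ commutes with }\pi(\exp t\varphi X)\text{ for all }t\iff\sum_\ell\varphi_\ell d_\ell=0\text{ for all }\xi,\eta. \tag{8}$$

For a Lie algebra $\mathfrak a$ acting orthogonally on $\mathfrak p$, let $Z(\mathfrak a)$ be the set of $x$ for which all the numbers (7) vanish for all $X\in\mathfrak a$. This condition is linear in $X$. By (8), $Z(\mathfrak a)$ is the commutant of the unitaries $\pi(\exp\varphi X)$ with $X\in\mathfrak a$. Define
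$$\mathcal C(I)=\mathcal B(I)\cap Z(\mathfrak k).$$
This definition does not depend on the order of the three summands $\mathbb C^m,\mathbb C^n,\mathbb C^k$.

Definition (1) involves only loops supported in $I$. The next lemma removes that restriction.

**Lemma 2.** *Let $H\to Spin(\mathfrak p)$ be a homomorphism from a compact connected Lie group with Lie algebra $\mathfrak h$. Then*
$$\mathcal B(I)\cap\pi(L_IH)'=\mathcal B(I)\cap Z(\mathfrak h).$$

*Proof.* Let $x$ lie in the right side. The loops $\exp\varphi X$ generate the identity component of $LH$, so $x$ commutes with that component. Every component of $LH$ contains a loop supported in $I'$, which commutes with $x$ by locality. Thus $x$ commutes with all of $\pi(LH)$.

Conversely, let $x$ lie in the left side, and fix $X\in\mathfrak h$ and $\xi,\eta$ in (7). For large $\ell$, the mode $X(\ell)$ kills $\xi$ and $\eta$. The vectors $X(-\ell)\eta$ are mutually orthogonal, and by (2) their squared norms are then proportional to $\ell$. Bessel's inequality gives
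$$\sum_{\ell>0}|d_\ell|^2/\ell<\infty. \tag{9}$$
The same argument applies to $d_{-\ell}$, so $\varphi\mapsto\sum\varphi_\ell d_\ell$ is a distribution on $S^1$.

By (8), this distribution vanishes on $I$ by hypothesis, and on $I'$ by locality. It is therefore a finite combination of delta functions and their derivatives at the endpoints $\alpha\neq\beta$ of $I$. This means that
$$d_\ell=P(\ell)\alpha^\ell+Q(\ell)\beta^\ell$$
for polynomials $P,Q$.

The operations $d_\ell\mapsto d_{\ell+1}-\beta d_\ell$ and $d_\ell\mapsto d_{\ell+1}-\alpha d_\ell$ preserve (9). If $P\ne0$, apply the first until the $Q$ term disappears, and then the second $\deg P$ times. The result is a nonzero multiple of $\alpha^\ell$, which violates (9). So $P=0$, and likewise $Q=0$. Hence $x\in Z(\mathfrak h)$. ∎

## 5. Proof of the theorem

Write $\mathfrak p=\mathfrak q\oplus\mathfrak t$. Here $\mathfrak q$ consists of the blocks linking $\mathbb C^r=\mathbb C^m\oplus\mathbb C^n$ to $\mathbb C^k$, as in §3. The space $\mathfrak t$ consists of the blocks linking $\mathbb C^m$ to $\mathbb C^n$, and is the tangent space of the Grassmannian.

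Let $SU(r)$ act on $\mathfrak q$ alone and $Spin(2mn)=Spin(\mathfrak t)$ on $\mathfrak t$ alone. This defines $G\to Spin(\mathfrak p)$. Through $H\to G$, the group $H$ then acts on all of $\mathfrak p$ by conjugation. Its Lie algebra is $\mathfrak h=\mathfrak s(\mathfrak u(m)\oplus\mathfrak u(n))\subset\mathfrak k$. Since $\mathfrak k=\mathfrak u(k)\oplus\mathfrak h\oplus i\mathbb R\,1$ and scalars act trivially,
$$Z(\mathfrak k)=Z(\mathfrak u(k))\cap Z(\mathfrak h). \tag{10}$$

**Step 1: the vacuum representation of $LG$.** The algebra $\mathfrak u(k)$ acts trivially on $\mathfrak t$. By Lemma 1, the vectors of $F(\mathfrak p)^{\rm ev}$ killed by all its nonnegative modes therefore form the space
$$W_0\otimes F(\mathfrak t)^{\rm ev}.$$
By (B), the closure $\mathcal H_G$ of this space carries $\pi_G$. Restriction to $\mathcal H_G$ is a surjective homomorphism
$$\rho:\pi(L_IG)''\longrightarrow\pi_G(L_IG)''.$$
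It is also injective, because $\Omega$ is separating for $\mathcal B(I)$.

**Step 2: its local algebras.** We claim that
$$\pi(L_IG)''=\mathcal B(I)\cap Z(\mathfrak u(k)). \tag{11}$$

For the inclusion $\subset$, take $X\in\mathfrak u(k)$. The unitary $\pi(\exp\varphi X)$ commutes with $\pi(LSpin(\mathfrak t))$, which acts on the other tensor factor. For $\gamma\in LSU(r)$, the loops $\gamma$ and $\exp\varphi X$ commute. The commutator of their unitaries is thus a scalar depending multiplicatively on $\gamma$. It equals $1$ because $LSU(r)$ is a perfect group [PS, §3.4].

For the inclusion $\supset$, take $x\in\mathcal B(I)\cap Z(\mathfrak u(k))$. By Step 1, applied in each energy eigenspace, $\mathcal H_G$ is the orthogonal complement of the vectors
$$X(-\ell)\eta,\qquad X\in\mathfrak u(k),\quad\ell\ge0,\quad\eta\in F(\mathfrak p)^{\rm ev}.$$
If $\xi\in\mathcal H_G$ is an energy eigenvector, the vanishing of (7) says that $x\xi$ is orthogonal to all of these. So $x$ preserves $\mathcal H_G$.

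By locality, $x|_{\mathcal H_G}$ commutes with $\pi_G(L_{I'}G)$. By Haag duality, it equals $\rho(y)$ for some $y\in\pi(L_IG)''$. Then $x\Omega=y\Omega$ with $x,y\in\mathcal B(I)$, so $x=y$. This proves (11).

**Step 3: the coset.** By (11), Lemma 2 and (10),
$$\pi(L_IG)''\cap\pi(L_IH)'=\mathcal B(I)\cap Z(\mathfrak u(k))\cap Z(\mathfrak h)=\mathcal C(I).$$
Applying the isomorphism $\rho$ shows that the algebra (1) is $\mathcal C(I)|_{\mathcal H_G}$. Let $\mathcal K\subset\mathcal H_G$ be the closed subspace generated from $\Omega$ by all the algebras $\mathcal C(I)$. Then
$$\mathcal A(G(m,n,k))\cong\big(I\mapsto\mathcal C(I)|_{\mathcal K}\big),$$
with vacuum $\Omega$.

Neither $\mathcal C$, $\mathcal K$ nor $\Omega$ depends on the order of the three summands. Taking the summands in the order $\mathbb C^k,\mathbb C^n,\mathbb C^m$ identifies the same net with $\mathcal A(G(k,n,m))$. The other orders give the other permutations. ∎

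## 6. Two by-products

**Vertex superalgebras.** The full Kazama–Suzuki vertex superalgebra, including its odd part, is the subalgebra of $W_0\otimes F(\mathfrak t)$ killed by the nonnegative modes of $\mathfrak h$. By Lemma 1 alone, it is the subalgebra of $F(\mathfrak p)$ killed by the nonnegative modes of $\mathfrak k$. So it too is symmetric in $m,n,k$.

**Flag manifolds.** The proof never uses that $\mathbb C^r$ has only two summands. Let $r=n_1+\dots+n_d$ with $d\ge2$, and let $\mathfrak t$ be the tangent space of the corresponding flag manifold. The same argument shows that the coset net of
$$\frac{SU(r)_k\times Spin(\mathfrak t)_1}{S\big(U(n_1)\times\dots\times U(n_d)\big)}$$
is invariant under all permutations of $n_1,\dots,n_d,k$. Here the denominator is replaced by a finite cover if that is needed to lift to $Spin(\mathfrak t)$.

## References

[A] T. Ali, *Level-rank duality in Kazama–Suzuki models*, arXiv:hep-th/0201214.

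[CKLSS] T. Creutzig, V. Kovalchuk, A. R. Linshaw, A. Song, U. R. Suh, *Universal 2-parameter $\mathcal N=2$ supersymmetric $\mathcal W_\infty$-algebra*, arXiv:2604.20750.

[EP] L. Eberhardt, T. Procházka, *The Grassmannian VOA*, arXiv:2006.02422.

[F] I. Frenkel, *Representations of affine Lie algebras, Hecke modular forms and Korteweg–de Vries type equations*, Lecture Notes in Math. 933 (1982), 71–110.

[GF] F. Gabbiani, J. Fröhlich, *Operator algebras and conformal field theory*, Comm. Math. Phys. 155 (1993), 569–640.

[GL] D. Guido, R. Longo, *The conformal spin and statistics theorem*, Comm. Math. Phys. 181 (1996), 11–35.

[GNO] P. Goddard, W. Nahm, D. Olive, *Symmetric spaces, Sugawara's energy momentum tensor in two dimensions and free fermions*, Phys. Lett. B 160 (1985), 111–116.

[K] V. Kac, *Vertex Algebras for Beginners*, 2nd ed., Amer. Math. Soc., 1998.

[KS] Y. Kazama, H. Suzuki, *New $N=2$ superconformal field theories and superstring compactification*, Nuclear Phys. B 321 (1989), 232–268.

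[NS] S. Naculich, H. Schnitzer, *Superconformal coset equivalence from level-rank duality*, Nuclear Phys. B 505 (1997), 727–748.

[OS] V. Ostrik, M. Sun, *Level-rank duality via tensor categories*, arXiv:1208.5131.

[PS] A. Pressley, G. Segal, *Loop Groups*, Oxford University Press, 1986.

[TL] V. Toledano Laredo, *Fusion of positive energy representations of $LSpin_{2n}$*, Ph.D. thesis, University of Cambridge, 1997.

[W] A. Wassermann, *Operator algebras and conformal field theory III*, Invent. Math. 133 (1998); arXiv:math/9806031.

[X] F. Xu, *On the equivalence of certain coset conformal field theories*, arXiv:math/0108045.
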